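\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\title{On rigidity of Markovian couplings for diffusion processes on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a Riemannian manifold, two Brownian particles can be correlated at will, wherever they are. We show that this freedom disappears on fractal spaces. For a diffusion with sub-Gaussian heat kernel estimates, a Markovian coupling whose correlation stays below some $\rho<1$ is the independent coupling. On the Sierpinski gasket we determine the covariation of every Markovian coupling: the particles are correlated only while their positions correspond under a congruence of cells, and then the correlation is perfect. For the Liouville Brownian motion, the independent coupling is the only Markovian coupling from two distinct points, and the particles never meet.
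\end{abstract}

\noindent\textbf{Key words:} Markovian coupling, mirror coupling, sub-Gaussian estimate, Sierpinski gasket, Liouville Brownian motion

\section{Introduction}

To couple two diffusion processes is to construct them on one probability space. If $X$ and $Y$ are copies of the same process started at $x$ and $y$, the probability that they have not coalesced by time $t$ is at least the total variation distance between the laws of $X_t$ and $Y_t$. A coupling that attains this bound for every $t$ is called maximal. Maximal couplings exist in great generality \cite{SS}, but their construction usually looks into the future. The couplings one can compute with are the Markovian ones, in which each particle remains a copy of the diffusion when the past of both is known. A Riemannian manifold carries many of them. The two driving noises can be given any correlation, and the coupling by reflection of Kendall \cite{Ken} and Cranston \cite{Cra} is available from every pair of points.

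The question of this paper is how much of this supply survives when the space is singular.

Earlier work on the relation between couplings and symmetry concerns optimal couplings. Hsu and Sturm \cite{HS} showed that the mirror coupling is the only maximal Markovian coupling of Euclidean Brownian motions. Kuwada \cite{Kuw07} extended this to manifolds with a reflection and to the Sierpinski gasket, and asked which properties of the space or the process are responsible. Conversely, Kuwada \cite{Kuw09} and Banerjee and Kendall \cite{BK} showed that, in smooth settings, a maximal Markovian coupling forces a symmetry. On fractals, the known correlated couplings are built from symmetries whether they are optimal or not. The main instance is the coupling of Barlow and Bass \cite{BB93,BB99}, which reflects cells of the Sierpinski carpet. No analogue of the Kendall--Cranston coupling is known there.

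We show that on singular spaces rigidity is a property of \emph{all} Markovian couplings, with no optimality assumption. There are three results.
\begin{itemize}
\item Under sub-Gaussian heat kernel estimates, a Markovian coupling is either independent or has correlation arbitrarily close to one (Theorem~\ref{th:main}). This covers all generalized Sierpinski carpets.
\item On the Sierpinski gasket, the particles are correlated only while one is the image of the other under a congruence of cells (Theorem~\ref{th:gasket}). Thus the mirror coupling and its local versions are the only source of correlation.
\item The Liouville Brownian motion has exactly one Markovian coupling from each pair of distinct points, and under it the particles never meet (Theorem~\ref{th:LBM}). This process converges to equilibrium exponentially fast in total variation, so its maximal couplings meet quickly.
\end{itemize}
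We know of no earlier example of a diffusion with a continuous positive heat kernel and only one Markovian coupling.

The common mechanism is the following. A martingale of a diffusion runs on a clock, its quadratic variation. On fractals these clocks are singular. This was proved by Kusuoka \cite{Kus} and Hino \cite{Hin} on self-similar sets, and by Kajino and Murugan \cite{KM} under sub-Gaussian estimates. Hino and Nakahara \cite{HN} observed that it prevents a representation of the process by a Euclidean Brownian motion. We compare two singular clocks with each other. If two martingales are correlated, their clocks are asymptotically proportional just after a typical time, and a singular clock carries enough information about the position to make this a severe constraint. The way we measure correlation is due to Tsirelson \cite{Tsi}, who used it for Walsh's Brownian motion. Recovering an algebraic relation from the agreement of small-scale pictures is in the spirit of Hochman \cite{Hoc}.

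The paper is arranged as follows. Section~\ref{sec:frame} fixes the framework and states Theorem~\ref{th:main}. Section~\ref{sec:proof} contains the comparison of clocks, which is used throughout, and the proof of that theorem. Section~\ref{sec:gasket} treats the gasket. There a blow-up argument gives approximate congruence, and a separate estimate makes it exact. Section~\ref{sec:LBM} treats the Liouville Brownian motion.

\section{Markovian couplings and their correlation}\label{sec:frame}

By a diffusion we mean a conservative Feller process with continuous paths on a locally compact separable metric space. Let $X$ and $Y$ be diffusions on $S$ and $S'$, with laws $\P_x$, $\P'_y$ and generators $L$, $L'$ on the continuous functions vanishing at infinity. A coupling is a law on $C([0,\infty),S\times S')$ with marginals $\P_x$ and $\P'_y$. We write $(\sF_t)$ for the usual augmentation of the canonical filtration.

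\begin{defn}[cf.\ \cite{HS,Kuw07}]
A coupling is \emph{Markovian} if, for every $s$, the conditional law of $(X_{s+\cdot},Y_{s+\cdot})$ given $(X_u,Y_u)_{u\le s}$ is a coupling of $\P_{X_s}$ and $\P'_{Y_s}$.
\end{defn}

Such couplings are also called co-adapted or immersion couplings. The pair need not be a Markov process. By the Feller property, the condition extends to finite $(\sF_t)$-stopping times $T$. Two operations preserve the class: passing to the conditional law of $(X_{T+\cdot},Y_{T+\cdot})$ given $\sF_T$, and continuing the two components independently after $T$.

A \emph{martingale functional} of $X$ is a continuous additive functional of its path that is a local martingale under every $\P_x$. It remains a local martingale under any Markovian coupling. The basic examples are
\[
M^f_t=f(X_t)-f(X_0)-\int_0^tLf(X_s)\,ds,\qquad f\in D(L).
\]
We define $N^g$ from $Y$ in the same way.

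\begin{defn}[cf.\ \cite{Tsi}]
Let $G\subset S\times S'$ be open and $\rho\in[0,1]$. A Markovian coupling is \emph{$\rho$-correlated on $G$} if, for all $f\in D(L)$ and $g\in D(L')$, almost surely
\begin{equation}\label{eq:rho}
1_G(X_t,Y_t)\,|d\qv{M^f,N^g}_t|\le\rho\,\bigl(d\qv{M^f}_t\,d\qv{N^g}_t\bigr)^{1/2}.
\end{equation}
When $G=S\times S'$ we omit it.
\end{defn}

It suffices to check \eqref{eq:rho} on countable sets of $f$ and $g$ that are dense in the graph norms. Every Markovian coupling is $1$-correlated. Every centered square integrable functional of $X$ is an $L^2$-limit of sums of stochastic integrals against the $M^f$ \cite{KW}, and \eqref{eq:rho} extends to such sums by bilinearity. Hence a $\rho$-correlated coupling satisfies
\begin{equation}\label{eq:cov}
|\Cov(\xi,\eta)|\le\rho\,(\Var\xi)^{1/2}(\Var\eta)^{1/2}
\end{equation}
for all bounded functionals $\xi$ of $X$ and $\eta$ of $Y$. In particular, the only $0$-correlated coupling is the independent one.

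The following assumptions concern $X$ alone.
\begin{description}
\item[(A1)] $(S,d)$ is a complete geodesic space, and $\mu$ is a doubling Radon measure on $S$ with full support.
\item[(A2)] $X$ has a transition density $p_t$ with respect to $\mu$. There are $\beta>2$ and $c_1,\dots,c_4>0$ such that, for all $x,z\in S$ and $0<t\le1$,
\[
c_1e^{-c_2(d(x,z)^\beta/t)^{1/(\beta-1)}}\le\mu(B(x,t^{1/\beta}))\,p_t(x,z)\le c_3e^{-c_4(d(x,z)^\beta/t)^{1/(\beta-1)}}.
\]
\end{description}

\begin{thm}\label{th:main}
Let $X$ satisfy {\rm(A1)} and {\rm(A2)}, and let $Y$ be any diffusion. If a Markovian coupling is $\rho$-correlated on an open set $G$ for some $\rho<1$, then it is $0$-correlated on $G$. In particular, if it is $\rho$-correlated for some $\rho<1$, then $X$ and $Y$ are independent.
\end{thm}

\begin{remark}
(i) The assumptions hold for the Brownian motions on the Sierpinski gasket \cite{BP} and on every generalized Sierpinski carpet \cite{BB99,Kaj}. Symmetry of $X$ is not required.
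(ii) The Brownian motion on $\R$ shows that the theorem fails for $\beta=2$. With the metric $|x-z|^{1/2}$, it also shows that the geodesic assumption cannot be dropped.
(iii) The mirror coupling shows that $\rho=1$ must be excluded.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The first lemma holds for arbitrary diffusions.

\begin{lem}\label{lem:clock}
Let $M$ and $N$ be martingale functionals of $X$ and $Y$, and put $A=\qv M$, $A'=\qv N$. Let $\Gamma\subset S\times S'$ be a Borel set. Suppose that, under some Markovian coupling, $\int_0^\infty1_\Gamma(X,Y)\,|d\qv{M,N}|>0$ with positive probability. Then there are $(x,y)\in\Gamma$, constants $c>0$ and $b\ne0$, and a Markovian coupling from $(x,y)$ under which, almost surely, $A_t>0$ for all $t>0$ and
\begin{equation}\label{eq:clock}
\frac{A'_t}{A_t}\to c,\quad\frac{\qv{M,N}_t}{A_t}\to b,\quad\frac1{A_t}\int_0^t1_\Gamma(X,Y)\,dA\to1,\quad t=O(A_t)
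\end{equation}
as $t\downarrow0$. If the first coupling is $\rho$-correlated on $G$, the second can be chosen so as well.
\end{lem}

\begin{proof}
Apply Lebesgue's differentiation theorem to each path. At $dA$-almost every time, the measures $dA'$, $d\qv{M,N}$, $1_\Gamma(X,Y)\,dA$ and $dt$ have finite right derivatives with respect to $dA$, and the third derivative is $1_\Gamma(X_t,Y_t)$. Call the first two $c_t$ and $b_t$. The Kunita--Watanabe inequality gives $d\qv{M,N}=b_t\,dA$ and $c_t\ge b_t^2$. So, with positive probability, $dA$ charges the set of times at which all four derivatives exist, $b_t\neq0$ and $(X_t,Y_t)\in\Gamma$.

The stopping times $T_u=\inf\{t: A_t>u\}$ carry Lebesgue measure on $[0,A_\infty)$ to $dA$. By Fubini's theorem there is $u$ such that $T=T_u$ belongs to this set with positive probability. This event and the variables $b_T,c_T$ are $\sF_T$-measurable, since the filtration is right continuous. Almost every conditional law of $(X_{T+\cdot},Y_{T+\cdot})$ given $\sF_T$ on this event has the required properties.
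\end{proof}

Next we show that (A2) prevents a clock from being asymptotically deterministic. The chaining step is a probabilistic counterpart of an argument in \cite{KM}.

\begin{lem}\label{lem:random}
Assume {\rm(A1)} and {\rm(A2)}. Let $f\in D(L)$, $A=\qv{M^f}$ and $x\in S$. There is no nondecreasing function $a>0$ such that $t=O(a(t))$ and $A_t/a(t)\to1$ in $\P_x$-probability as $t\downarrow0$.
\end{lem}

\begin{proof}
Suppose there is one. The drift of $f(X)$ on $[0,t]$ is $O(t)=o(\sqrt{a(t)})$. Writing $M^f$ as a time-changed Brownian motion, we obtain
\begin{equation}\label{eq:gauss}
\bigl(f(X_t)-f(x)\bigr)/\sqrt{a(t)}\ \text{ converges in law to }N(0,1).
\end{equation}
Put $r=t^{1/\beta}$. By (A2) and doubling, there are $R\ge1$ and $\kappa>0$ with the following properties.
\begin{itemize}
\item[(a)] $\P_x[X_t\notin B(x,Rr)]\le1/20$.
\item[(b)] For $s\in[t/2,t]$, the function $\mu(B(x,r))\,p_s(x,\cdot)$ lies between two positive constants on $B(x,2Rr)$.
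\item[(c)] If $d(z,z')\le3s^{1/\beta}$ and $s\le1$, the laws of $X_s$ under $\P_z$ and $\P_{z'}$ have a common part of mass at least $\kappa$.
\end{itemize}
Put $\Lambda=(24/\kappa)^{1/2}$. Since $\beta>2$, we can fix an integer $k$ such that $\delta=1/(2k)$ and $\ep=\delta^{1/\beta}$ satisfy
\begin{equation}\label{eq:eps}
4\Lambda(R/\ep+1)\sqrt\delta\le1/10 .
\end{equation}

Divide $[t/2,t]$ into $k$ intervals of length $\delta t$. On one of them, say $[s,s+\delta t]$, the function $a$ increases by at most $2\delta a(t)$. Hence $\P_x[A_{s+\delta t}-A_s>3\delta a(t)]\to0$ as $t\downarrow0$. Set
\[
U_t=\{z:\P_z[A_{\delta t}>3\delta a(t)]\le\kappa/8\}.
\]
The Markov property at $s$ and (b) give $\mu(B(x,2Rr)\setminus U_t)=o(\mu(B(x,r)))$. Therefore, for small $t$, every ball of radius $\ep r$ centered in $B(x,Rr)$ meets $U_t$. Also, by (a) and (b),
\begin{equation}\label{eq:inU}
\liminf_{t\downarrow0}\P_x[X_t\in U_t\cap B(x,Rr)]\ge19/20 .
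\end{equation}

Let $z\in U_t$. Stop $M^f$ when $A$ reaches $3\delta a(t)$ and use Chebyshev's inequality. For small $t$ this gives
\[
\P_z\bigl[|f(X_{\delta t})-f(z)|>2\Lambda\sqrt{\delta a(t)}\bigr]\le\kappa/8+3/\Lambda^2=\kappa/4 .
\]
By (c), it follows that $|f(z)-f(z')|\le4\Lambda\sqrt{\delta a(t)}$ whenever $z,z'\in U_t$ and $d(z,z')\le3\ep r$.

Fix $z_t\in U_t\cap B(x,\ep r)$. Following a geodesic from $x$, we can join $z_t$ to any $z\in U_t\cap B(x,Rr)$ by at most $R/\ep+1$ such steps. Thus $|f(z)-f(z_t)|\le\sqrt{a(t)}/10$ by \eqref{eq:eps}. By \eqref{eq:inU}, the variable in \eqref{eq:gauss} lies in a deterministic interval of length $1/5$ with probability at least $19/20-o(1)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $d\qv{M^f,N^g}$ charges the times at which $(X,Y)\in G$. Apply Lemma~\ref{lem:clock} with $\Gamma=G$, and continue the components independently after they leave $G$. Since $G$ is open, we obtain a $\rho$-correlated coupling that satisfies \eqref{eq:clock}.

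Let $a(t)>0$ be the smallest median of $A_t$, and let $\psi(s)=(-1)\vee s\wedge1$. Put
\[
\xi_t=\psi\Bigl(\log\frac{A_t}{a(t)}\Bigr),\qquad\eta_t=\psi\Bigl(\log\frac{A'_t}{c\,a(t)}\Bigr).
\]
These are functionals of $X$ and of $Y$ respectively, and $\xi_t-\eta_t\to0$. By \eqref{eq:cov},
\[
(1-\rho)(\Var\xi_t+\Var\eta_t)\le\Var(\xi_t-\eta_t)\to0 .
\]
Since $0$ is a median of $\xi_t$, we get $A_t/a(t)\to1$ in probability. The last relation in \eqref{eq:clock} then gives $t=O(a(t))$, contrary to Lemma~\ref{lem:random}.
\end{proof}

\section{Brownian motion on the Sierpinski gasket}\label{sec:gasket}

Let $V_0=\{p_1,p_2,p_3\}$ be the corners of a unit equilateral triangle, let $\Psi_i(z)=(z+p_i)/2$, and let $K=\bigcup_i\Psi_i(K)$ be the gasket. An \emph{$n$-cell} is a set $\Psi_w(K)$, where $w$ is a word of length $n$. Its \emph{corners} are the points of $\Psi_w(V_0)$, and a \emph{vertex} is a corner of some cell. We use the shortest path metric $d$ and put
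\[
\alpha=\log(5/3)/\log2,\qquad\beta=\log5/\log2 .
\]
In this section $\lesssim$ and $\asymp$ hide absolute constants.

Both $X$ and $Y$ are now Brownian motions on $K$. We use the following standard facts \cite{BP,Bar,Kig,Kus}.
\begin{description}
\item[(B1)] (A1) and (A2) hold. The expected hitting time of $v$ from $x$ tends to $0$ with $d(x,v)$. The probabilities $u_i(x)$ of first reaching $V_0$ at $p_i$ span the harmonic functions, and these obey the ``$\frac15$--$\frac25$ rule''. We write $u=(u_1,u_2,u_3)$.
\item[(B2)] If $f$ has finite energy, with energy measure $\nu_f$, then the martingale part $M^f$ of $f(X)$ is defined under every $\P_x$. It satisfies $\E_x\int_0^T1_E(X)\,d\qv{M^f}\lesssim\nu_f(E)$, where $T$ is $1$ or the hitting time of $V_0$.
\item[(B3)] If $h$ is harmonic, then $h(X)$ is a semimartingale, equal to $h(X_0)+M^h$ until $X$ hits $V_0$. If $h$ is not constant, $\qv{M^h}$ is strictly increasing. The $M^h$ generate all square integrable martingales of $X$ by stochastic integration \cite{Kus}.
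\end{description}

A \emph{congruence} is a Euclidean isometry $\ph:C\to C'$ between two cells of the same level. There are countably many congruences. Let $\Sigma\subset K\times K$ be the union of their graphs.

\begin{thm}\label{th:gasket}
Under every Markovian coupling of two Brownian motions on $K$, the following hold for all harmonic functions $h$ and $g$.
\begin{itemize}
\item[\rm(i)] $d\qv{M^h,N^g}=0$ on $\{t:(X_t,Y_t)\notin\Sigma\}$.
\item[\rm(ii)] Let $\ph:C\to C'$ be a congruence, and let $g^\ph$ be the harmonic function on $K$ that equals $g\circ\ph$ on $C$. Then $dN^g=dM^{g^\ph}$ on $\{t:X_t\in C,\ Y_t=\ph(X_t)\}$.
\end{itemize}
\end{thm}

\begin{remark}
By (B3), the theorem gives the covariation of any martingale of $X$ with any martingale of $Y$, by a rule that does not depend on the coupling. Different couplings can still differ, for example in when they leave the graph of a congruence. Every congruence occurs, since one may run $Y=\ph(X)$ until $X$ reaches a corner of $C$. We do not know whether the analogous theorem holds on carpets.
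\end{remark}

The proof rests on a quantity that the clock detects. Let $f$ be harmonic on an $n$-cell $C$ with corners $q_1,q_2,q_3$. Its \emph{flux} at $q_1$ is
\[
j_1=(5/3)^n\bigl(2f(q_1)-f(q_2)-f(q_3)\bigr),
\]
and $j_2,j_3$ are defined likewise. The three fluxes sum to zero. Put $\|f\|_C=\max_i|j_i|$. If this is not zero, then after reordering
\[
(j_1,j_2,j_3)=\pm\|f\|_C\,\bigl(1,\ -\tfrac12-\vt,\ -\tfrac12+\vt\bigr),\qquad0\le\vt\le\tfrac12 .
\]
We call $q_1$ the \emph{dominant corner} and $\vt$ the \emph{skew}. The cell is \emph{good} if $1/36\le\vt\le1/12$.

If $f$ is harmonic near a vertex $v\notin V_0$, its fluxes at $v$ in the two adjacent cells are opposite and do not depend on their level. Let $J_f(v)$ be their absolute value. Put $J_f(z)=0$ if $z$ is not a vertex.

\begin{lem}\label{lem:flux}
Let $f$ be harmonic and not constant on an $n$-cell $C$.
\begin{itemize}
\item[\rm(a)] We have $\osc_Cf\asymp(3/5)^n\|f\|_C$, and $|f(z)-f(z')|\lesssim\|f\|_C\,d(z,z')^\alpha$ on $C$. For each $(n+1)$-cell $C'\subset C$, we have $\nu_f(C')/\nu_f(C)\in[1/15,3/5]$.
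\item[\rm(b)] $J_f\le\frac23\|f\|_C$ on $C$ away from its corners.
\item[\rm(c)] Suppose $\vt\le1/12$, and let $v$ be the dominant corner. Then $f-f(v)$ has a constant strict sign on $C\setminus\{v\}$. For $i\ge0$, the other corners $v_i^\pm$ of the $(n+i)$-cell at $v$ in $C$ satisfy
\[
\frac{J_f(v_i^\pm)}{\|f\|_C}=\frac12\pm\frac{\vt}{3^i},\qquad\frac{|f(v_i^\pm)-f(v)|}{\|f\|_C}=\Bigl(\frac35\Bigr)^{n+i}\Bigl(\frac12\pm\frac{\vt}{3^{i+1}}\Bigr).
\]
At all remaining points of $C\setminus\{v\}$ we have $J_f<0.4\,\|f\|_C$.
\item[\rm(d)] $C$ contains a good cell of level at most $n+3$.
\item[\rm(e)] $|u(x)-u(y)|\gtrsim d(x,y)^\beta$ for all $x,y\in K$.
\end{itemize}
\end{lem}

\begin{proof}
We have $f(q_1)-f(q_2)=(3/5)^n(j_1-j_2)/3$. By the $\frac15$--$\frac25$ rule, the fluxes in the subcell at $q_1$ are
\begin{equation}\label{eq:rule}
\bigl(j_1,\ (j_2-j_1)/3,\ (j_3-j_1)/3\bigr).
\end{equation}
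So $j_1$ is preserved and $j_2-j_3$ is divided by $3$. Thus $\|f\|$ does not increase, and the Euclidean length $|j|$ is multiplied by a factor in $[1/3,1]$. Since $\nu_f(C)$ is a constant multiple of $(3/5)^n|j|^2$, this gives (a). The new corners in \eqref{eq:rule} have flux at most $\frac23\|f\|_C$, and (b) follows by induction.

The sign and the formulas in (c) follow from the maximum principle and \eqref{eq:rule}. Any remaining point is either the midpoint of some $v_i^+,v_i^-$, or a non-corner point of a cell of norm at most $(\frac12+\vt)\|f\|_C$. In the first case $J_f\le\frac23\vt\|f\|_C$. In the second, $J_f\le\frac7{18}\|f\|_C$ by (b).

For (d), passing to the subcell at the dominant corner divides the skew by $3$. So two steps suffice if $\vt\ge1/36$. If $\vt<1/36$, the subcell at $q_2$ has absolute fluxes proportional to $(\frac12+\vt,\frac12+\frac\vt3,\frac{2\vt}3)$, and its skew exceeds $1/4$.

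For (e), first let $x\in\Psi_1(K)$ and $y\in\Psi_2(K)$, and let $q$ be the common corner. On $\Psi_1(K)$, the function $u_1-u_2$ has corner values $0,1,\frac15$, the zero being at $q$. It dominates one fifth of the harmonic function with corner values $0,1,1$, so $u_1-u_2\gtrsim d(\cdot,q)^\alpha$ there. Symmetrically, $u_2-u_1\gtrsim d(\cdot,q)^\alpha$ on $\Psi_2(K)$. Hence $|u(x)-u(y)|\gtrsim d(x,y)^\alpha\ge d(x,y)^\beta$. In general, apply this in the smallest cell containing $x$ and $y$, of level $l$ say. By \eqref{eq:rule}, a harmonic function of oscillation one on that cell extends to one of oscillation $\lesssim5^l$ on $K$. This gives $|u(x)-u(y)|\gtrsim5^{-l}(2^ld(x,y))^\beta=d(x,y)^\beta$.
\end{proof}

Let $\sH$ be the finite dimensional space of continuous functions on $K$ that are harmonic on each $1$-cell.

\begin{lem}\label{lem:see}
Let $f,g\in\sH$ be harmonic near $x,y\in K\setminus V_0$ respectively. If $\qv{M^f}=\qv{N^g}$ up to a positive random time under some coupling from $(x,y)$, then $J_f(x)=J_g(y)$.
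\end{lem}

\begin{proof}
It suffices to show that $(5/3)^{2n}\qv{M^f}_{5^{-n}}$ converges in law under $\P_x$ to $J_f(x)^2\Theta$, for a universal random variable $\Theta\in(0,\infty)$.

Suppose first that the norms of $f$ on the $n$-cells containing $x$ tend to $0$. Then $f-f(x)=o(d(\cdot,x)^\alpha)$ by Lemma~\ref{lem:flux}(a). The displacement of $X$ up to time $5^{-n}$ is of order $2^{-n}$ in probability. So $(5/3)^n\sup_{t\le5^{-n}}|M^f_t|\to0$ in probability, and the rescaled bracket tends to $0$ as well. By Lemma~\ref{lem:flux}(b), this covers every $x$ that is not a vertex.

Near a vertex $x$, write $f-f(x)=J_f(x)f_*+f_0$. Here $f_*$ has fluxes $\pm1$ at $x$ and skew zero on both sides, and $f_0$ has flux zero at $x$. By \eqref{eq:rule}, the first case applies to $f_0$. The function $f_*$ is homogeneous of degree $\alpha$ under dyadic dilations about $x$. By scaling, its rescaled bracket converges in law to the corresponding bracket $\Theta$ at time one on two unbounded gaskets glued at their corner.
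\end{proof}

We shall use two further constructions.

\emph{Rescaling.} A similarity maps an $n$-cell onto $K$. A pair of similarities maps two $n$-cells with a common corner onto $\Psi_1(K)\cup\Psi_2(K)$. Up to a linear change of time, these maps send Brownian motion to Brownian motion until it reaches an outer corner. To rescale a Markovian coupling, we apply such maps, of the same level, to both components until one of them reaches an outer corner. Afterwards we continue them independently in $K$. The result is Markovian.

\emph{Limits.} Consider Markovian couplings from $(x_k,y_k)\to(x,y)$, and let $f_k\to f$ and $g_k\to g$ in $\sH$. By the Feller property, a subsequence converges in law to a Markovian coupling from $(x,y)$. The martingales $M^{f_k}$ and $N^{g_k}$ converge jointly with it. Indeed, by (B2) they are approximated, uniformly in $k$, by martingales of functions in $D(L)$, and these are continuous functionals of the path. The brackets then converge jointly too \cite[Chapter VI, \S6]{JS}. By Skorokhod's representation we may take all this convergence to be almost sure and locally uniform. The first times at which a component visits a given finite set then satisfy $\tau\le\liminf\tau_k$.

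From now on, $\tau$ is the first time at which $X$ or $Y$ visits $V_0$. The next lemma treats the situation that arises after blowing up.

\begin{lem}\label{lem:exact}
Let $h,g$ be harmonic, with $h$ not constant, and let $x,y\notin V_0$. Suppose that a Markovian coupling from $(x,y)$ satisfies $\qv{N^g}=\qv{M^h}$ and $\qv{M^h,N^g}=b\qv{M^h}$ on $[0,\tau)$, for a constant $b$. Then there is a congruence $\ph:C\to C'$ such that, with positive probability, $X$ stays in $C$ away from its corners and $Y=\ph(X)$ throughout some time interval before $\tau$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:see}, $J_h(X_T)=J_g(Y_T)$ on $\{T<\tau\}$ for every stopping time $T$. By the optional section theorem, almost surely
\begin{equation}\label{eq:J}
J_h(X_t)=J_g(Y_t)\quad\text{for all }t<\tau .
\end{equation}
By Lemma~\ref{lem:flux}(d) and (B1), with positive probability $X$ hits the dominant corner $v$ of some good cell before $\tau$. Conditioning at that time, we may assume that $X_0=v$ and $Y_0=v'$. Here $v'$ is a vertex and $J_g(v')=J_h(v)=:J>0$.

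Choose $n$ so large that the two $n$-cells at $v$ and the two at $v'$ avoid $V_0$, have dominant corner $v$ or $v'$, and have skew at most $1/12$. This is possible by \eqref{eq:rule}. Let $C$ be the $n$-cell at $v$ inside the good cell, so that its skew is positive. Let $\sigma<\tau$ be the first time at which a component reaches an outer corner of its pair of cells.

By Lemma~\ref{lem:flux}(c) and \eqref{eq:J}, for $t\le\sigma$,
\[
M^h_t=0\iff X_t=v\iff Y_t=v'\iff N^g_t=0 .
\]
After the time change by $\qv{M^h}$, these martingales are two Brownian motions with correlation $b$ and the same zeros near time $0$. A nondegenerate planar Brownian motion does not return to its starting point, so $|b|=1$. Replacing $g$ by $-g$ if necessary, we have $M^h=N^g$ on $[0,\sigma]$.

The sign of $h-h(v)$ distinguishes the two cells at $v$, and similarly at $v'$. Hence there is an $n$-cell $C'$ at $v'$ such that $X_t\in C$ if and only if $Y_t\in C'$, for $t\le\sigma$. By Lemma~\ref{lem:flux}(c), the outer corners of $C$ are characterized among its points by
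\[
0.4J<J_h<0.6J,\qquad|h-h(v)|\ge\tfrac{17}{36}(3/5)^nJ .
\]
The same conditions, with $g$ and $v'$, characterize the outer corners of $C'$. So $X$ is at an outer corner of $C$ exactly when $Y$ is at one of $C'$. The two outer corners of $C$ have fluxes on opposite sides of $J/2$, so \eqref{eq:J} matches them with those of $C'$ in a fixed way. Let $\ph:C\to C'$ be the congruence that realizes this matching and sends $v$ to $v'$.

Let $t$ be rational, and condition on $\sF_t$ on the event $\{t<\sigma,\ X_t\in C\setminus\{v\}\}$. The components next reach corners of $C$ and $C'$ simultaneously, and these corners correspond under $\ph$. Thus $X_t$ and $\ph^{-1}(Y_t)$ have the same hitting distribution on the corners of $C$. By Lemma~\ref{lem:flux}(e), they are equal. By continuity, $Y=\ph(X)$ during every excursion of $X$ from $v$ into $C$ before $\sigma$. Such excursions occur immediately.
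\end{proof}

Lemma~\ref{lem:exact} will only show that the original coupling is \emph{close} to $\Sigma$ at small scales. We therefore prove that no Markovian coupling can linger near the diagonal without being on it.

\begin{lem}\label{lem:push}
Let $h$ be harmonic with $\|h\|_K=1$, and let $C$ be a good cell of level at most $5$ that avoids $V_0$. Every Markovian coupling from $(x,y)\in C\times C$ satisfies
\[
\E\qv{M^h-N^h}_\tau\gtrsim d(x,y)^{2\beta}.
\]
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:corner}
\E\qv{M^h-N^h}_\tau\gtrsim d(x,y)^{2\alpha}\quad\text{if $x$ or $y$ is a corner of $C$.}
\end{equation}
Otherwise there are a cell $C$, a corner $x$ of it, functions $h_k\to h$, points $y_k\to y$ with $y_k\ne x$, and couplings along which the ratio of the two sides tends to $0$. The cell $C$ is good for $h$.

If $y\neq x$, a limit coupling has $M^h=N^h$ on $[0,\tau)$. Lemma~\ref{lem:see} then gives $J_h(x)=J_h(y)$. But by Lemma~\ref{lem:flux}(c), the flux at a corner of a good cell differs from the flux at every other point of that cell.

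If $y=x$, choose $n_k$ with $2^{-n_k-2}<d(x,y_k)\le2^{-n_k-1}$. Rescale the two $n_k$-cells at $x$ onto $\Psi_1(K)\cup\Psi_2(K)$, sending $x$ to the common corner $q$. Transport the functions $(5/3)^{n_k-1}(h_k-h_k(x))$, and extend them to elements of $\sH$ that vanish at $p_3$. By \eqref{eq:rule}, they converge to a function $f$ with skew zero on both cells and $J_f(q)=J_h(x)>0$. Along a subsequence, the images of $y_k$ converge to a point $y'$ with $1/8\le d(q,y')\le1/4$. Since $(5/3)^{n_k}\asymp d(x,y_k)^{-\alpha}$, a limit coupling again has $M^f=N^f$ up to a positive time. So $J_f(y')=J_f(q)$, contrary to Lemma~\ref{lem:flux}(c). This proves \eqref{eq:corner}.

In general, let $\sigma<\tau$ be the first time at which a component reaches a corner of $C$. Let $u^C$ be the map $u$ transported to $C$. Then $u^C(X)-u^C(Y)$ is a bounded martingale up to $\sigma$. We use in turn \eqref{eq:corner}, Lemma~\ref{lem:flux}(a), Jensen's inequality and Lemma~\ref{lem:flux}(e):
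\begin{align*}
\E\qv{M^h-N^h}_\tau&\gtrsim\E\,d(X_\sigma,Y_\sigma)^{2\alpha}\gtrsim\E|u^C(X_\sigma)-u^C(Y_\sigma)|^2\\
&\ge|u^C(x)-u^C(y)|^2\gtrsim d(x,y)^{2\beta}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:repel}
There is $\theta>0$ such that, for every Markovian coupling, every harmonic $h$ and every $\ep>0$,
\[
\E\int_0^\tau1_{\{0<d(X_t,Y_t)\le\ep\}}\,d\qv{M^h}_t\lesssim\ep^\theta\|h\|_K^2 .
\]
\end{prop}

\begin{proof}
Let $\|h\|_K=1$ and $A=\qv{M^h}$, so that $\E A_\tau\lesssim1$. Let $I_m$ be the set of $t<\tau$ with $2^{-m-1}\le d(X_t,Y_t)\le2^{-m}$. It suffices to show that $\E\int_{I_m}dA$ decays exponentially in $m$.

In each cell $P$, of level $j$ say, choose three nested cells:
\begin{itemize}
\item a $(j+2)$-cell that contains no corner of $P$;
\item inside it, a good cell $C(P)$ of level at most $j+5$;
\item two levels below $C(P)$, a cell that contains no corner of $C(P)$, called the \emph{core} of $P$.
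\end{itemize}
The core is a union of $(j+7)$-cells and lies at distance at least $2^{-j-7}$ from $K\setminus C(P)$. By Lemma~\ref{lem:flux}(a), its $\nu_h$-measure is at least $15^{-7}\nu_h(P)$. Let $O_j$ be the union of the cores of all $j$-cells.

Put $l=\lfloor m/10\rfloor$, and let $\mathcal J$ be the set of multiples of $7$ in $[m-l,m-8]$. Then
\[
\nu_h\Bigl(K\setminus\bigcup_{j\in\mathcal J}O_j\Bigr)\lesssim(1-15^{-7})^{\#\mathcal J}.
\]
By (B2), the times at which $X$ lies outside these $O_j$ contribute an exponentially small amount.

Fix $j\in\mathcal J$. Let $S_1$ be the first $t\in I_m$ at which $X_t$ lies in the core of a $j$-cell $P$. Then $Y_{S_1}\in C(P)$. Let $R_1\le\tau$ be the next time at which a component reaches a corner of $P$. Define $S_2,R_2,\dots$ by repeating this after $R_1$. The intervals $[S_i,R_i]$ cover $\{t\in I_m:X_t\in O_j\}$.

Put $D=h(X)-h(Y)$. On $\{S_i<\infty\}$, rescale $P$ and apply Lemma~\ref{lem:push}. The rescaled distance is at least $2^{-l-1}$, so
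\[
\E[A_{R_i}-A_{S_i}\mid\sF_{S_i}]\le(\osc_Ph)^2\lesssim25^l\,\E[\qv D_{R_i}-\qv D_{S_i}\mid\sF_{S_i}].
\]
On $[S_i,R_i]$ we have $|D|\le\osc_Ph\lesssim(3/5)^{m-l}$. Up to $\tau$, $D$ is a bounded martingale, so its local times have bounded expectation. The occupation formula gives $\E\int_0^\tau1_{\{|D|\le r\}}\,d\qv D\lesssim r$ for every $r>0$. Summing over $i$, we obtain
\[
\E\int_{I_m}1_{O_j}(X)\,dA\lesssim25^l(3/5)^{m-l}\le\bigl((125/3)^{1/10}\cdot3/5\bigr)^m\le0.9^m .
\]
Summing over $j\in\mathcal J$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gasket}]
For (ii), the continuous semimartingale $g(Y)-g^\ph(X)$ vanishes at the times in question. Its bracket does not charge its zero set, and its martingale part is $N^g-M^{g^\ph}$.

We turn to (i). A point $z$ that is not a vertex has a unique address $w_1w_2\cdots$. Call $n$ \emph{central} for $z$ if $w_{n+1},w_{n+2},w_{n+3}$ are not all equal. In that case, rescaling the $n$-cell of $z$ sends $z$ to a point at distance at least $1/8$ from $V_0$. Let $K^\sharp$ be the set of $z$ whose central integers have lower density greater than $1/2$.

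Under the normalized energy measure of a nonconstant harmonic function, each letter has conditional probability at most $3/5$ given the earlier ones, by Lemma~\ref{lem:flux}(a). So, given $w_1,\dots,w_n$, the integer $n$ fails to be central with probability at most $9/25$. The law of large numbers for martingale differences, applied to each residue class modulo $3$, shows that $K^\sharp$ has full measure.

Suppose that (i) fails. By (B2) and the Kunita--Watanabe inequality, Lemma~\ref{lem:clock} applies with $\Gamma=(K^\sharp\times K^\sharp)\setminus\Sigma$. Multiplying $g$ by a constant, we may take $c=1$. Choose $n_k\to\infty$ central for both $x$ and $y$, and rescale their $n_k$-cells onto $K$. Denote the resulting objects by $X^k,Y^k,\tau_k$. Transport $h$ and $g$, subtract constants, and divide both by the same number. This gives harmonic $h_k,g_k$ that vanish at $p_1$ and satisfy $\max(\|h_k\|_K,\|g_k\|_K)=1$.

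Put $A^k=\qv{M^{h_k}}$, so that $\E A^k_{\tau_k}\lesssim1$. In the original time scale, $\tau_k$ tends to $0$. Hence \eqref{eq:clock} shows that $\qv{N^{g_k}}-A^k$ and $\qv{M^{h_k},N^{g_k}}-bA^k$ tend to $0$ in probability, uniformly on $[0,\tau_k]$. If $(X^k,Y^k)\in\Sigma$ at a time before $\tau_k$, then the original pair is in $\Sigma$ at the corresponding time. So \eqref{eq:clock} also gives
\begin{equation}\label{eq:off}
\int_0^{\tau_k}1_\Sigma(X^k,Y^k)\,dA^k\to0\quad\text{in probability.}
\end{equation}

Pass to a limit coupling. It starts away from $V_0$, and its two clocks agree on $[0,\tau)$. At least one of the two limit functions is not constant, so by (B3) neither is. Thus Lemma~\ref{lem:exact} applies. We obtain a congruence $\ph:C\to C'$, rationals $s<s'$, a number $r>0$ and an event $E$ of positive probability with the following properties. On $E$ we have $s'<\tau$; on $[s,s']$ the path $X$ stays in $C$ away from its corners and $Y=\ph(X)$; and the clock increases by more than $r$ on $[s,s']$.

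Let $\ep>0$. On $E$, for all large $k$, we have $s'<\tau_k$ and $A^k_{s'}-A^k_s>r$. Moreover, on $[s,s']$ the paths $X^k,Y^k$ stay in $C,C'$ away from the corners, and $d(\ph(X^k),Y^k)\le\ep$.

On the other hand, condition the $k$-th coupling at time $s$, on the event that it is in $C\times C'$. Identify $C'$ with $C$ by $\ph$, and rescale. Let $Z_k$ be the $dA^k$-measure of the times at which $0<d(\ph(X^k),Y^k)\le\ep$, counted from $s$ until a component reaches a corner of its cell. Put $Z_k=0$ off that event. By Proposition~\ref{prop:repel}, we can fix $\ep$ so that $\P[Z_k>r/2]\le\P[E]/2$ for all $k$.

It follows that, with probability at least $\P[E]/2-o(1)$, the times before $\tau_k$ at which $Y^k=\ph(X^k)$ have $dA^k$-measure at least $r/2$. This contradicts \eqref{eq:off}.
\end{proof}

\section{Liouville Brownian motion}\label{sec:LBM}

Fix $\gamma\in(0,2)$. Let $m$ be the Liouville measure with parameter $\gamma$ of the zero-mean Gaussian free field on the torus $\R^2/\Z^2$. Almost surely, the standard Brownian motion $B$ from every starting point has a continuous, strictly increasing and unbounded additive functional $F$ with Revuz measure $m$. The Liouville Brownian motion \cite{Ber,GRV} is $X=B\circ F^{-1}$. It is a Feller diffusion with a continuous positive heat kernel. The spectral expansion in \cite{MRVZ} shows that its law converges exponentially fast in total variation, uniformly in the starting point. Both $X$ and $Y$ now denote this diffusion, for the same realization of the field.

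\begin{thm}\label{th:LBM}
For almost every realization of the field, the following holds for all $x\ne y$. The independent coupling is the only Markovian coupling of $\P_x$ and $\P_y$, and under it $X_t\ne Y_t$ for all $t$ almost surely.
\end{thm}

We lift $m$ to the plane. Let $D$ range over the open squares with rational corners and side less than one, and let $m_D$ be the restriction of the lift to $D$. Any two points of the torus have lifts in a common $D$.

Fix a Lipschitz function $\chi\ge0$ that is positive exactly on $(1,2)$. Put $r_k=8^{-k}$ and $\theta=(1-\gamma/2)^2$. For a measure $m$ on the plane, let
\[
Q(x,r)=\int\chi(|z-x|/r)\,m(dz).
\]
We say that $k$ is \emph{$\Lambda$-regular} for $x$ if $Q(x,r_k)>0$ and
\begin{equation}\label{eq:reg}
m\bigl(B(x+r_kw,r_ks)\bigr)\le\Lambda e^{|w|}s^\theta Q(x,r_k)\qquad(w\in\R^2,\ 0<s\le1).
\end{equation}
A point is \emph{typical} if, for some $\Lambda$, its $\Lambda$-regular integers have lower density greater than $3/4$. Two points $x,y$ are \emph{matched} if there are $\Lambda,\lambda>0$ and a set of integers $k$, of lower density greater than $1/2$, along which:
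\begin{itemize}
\item $k$ is $\Lambda$-regular for both points;
\item $Q(y,r_k)/Q(x,r_k)$ is bounded;
\item $Q(y,\lambda r_k)/Q(x,r_k)\to1$.
\end{itemize}

\begin{lem}\label{lem:field}
Almost surely, the following hold for every $m_D$. Lebesgue-almost every point of $D$ is typical, and no two distinct points of $D$ are matched.
\end{lem}

\begin{proof}
Both properties are unchanged when the measure is multiplied by a constant. Modulo additive constants, the law of the field on $D$ is absolutely continuous with respect to that of the whole-plane Gaussian free field $\Phi$. So we may assume that $m$ is the Liouville measure of $\Phi$, normalized to have mean zero on the unit circle. See \cite{BePo} for the standard facts on $\Phi$ used here.

For $q=2/\gamma$ and $\zeta=2+(2-\gamma)^2/\gamma$, the usual moment estimate gives $\E\,m(B(z,s))^q\le C(1+|z|)^Cs^\zeta$ for $s\le1$. Since $\zeta-2>q\theta$, summing over dyadic squares shows that the best constant in \eqref{eq:reg} for $x=0$ and $k=0$ is almost surely finite. Modulo constants, $\Phi$ is invariant in law under translations and dilations. Hence, for fixed $x$, the best constants form a stationary sequence in $k$. By Birkhoff's theorem, $x$ is almost surely typical. Restricting $m$ to $D$ preserves this when $x\in D$. Fubini's theorem gives the first assertion.

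For the second, it suffices to consider $(x,y,\lambda)\in D_1\times D_2\times[1/\ell,\ell]$, where $D_1,D_2\subset D$ are fixed disjoint closed discs and $\ell$ is a fixed integer. Take $k_0\ge1$ such that the $4\ell r_{k_0}$-neighbourhoods of the discs are disjoint and contained in $D$. Choose a net of mesh $r_n^2$ in this five-dimensional set, with $O(8^{10n})$ points. For $\delta>0$, let $E_n$ be the event that some net point $(x,y,\lambda)$ and some $I\subset\{k_0,\dots,n\}$ with $\#I\ge n/2$ satisfy
\begin{equation}\label{eq:match}
\Bigl|\log\frac{Q(x,r_k)}{Q(y,\lambda r_k)}\Bigr|\le\delta\quad\text{for all }k\in I .
\end{equation}

Suppose that a matched triple exists, and let $k\le n$ be $\Lambda$-regular for both points. By \eqref{eq:reg} and the Lipschitz property of $\chi$, moving the triple to the nearest net point changes $Q(x,r_k)$ by $O(r_n)Q(x,r_k)$ and changes $Q(y,\lambda r_k)$ by $O(r_n)Q(y,r_k)$. Hence $E_n$ occurs for all large $n$.

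Now fix a net point and $I$. Let $\psi$ be smooth, supported in $(1/2,4)$ and equal to $1$ on $[1,2]$. The functions $\psi_k=\psi(|\cdot-x|/r_k)$ have disjoint supports and equal Dirichlet energies. Modulo constants we can therefore write
\[
\Phi=\sum_{k\in I}\xi_k\psi_k+\Phi^\perp ,
\]
where the $\xi_k$ are independent Gaussian variables with a fixed positive variance, independent of $\Phi^\perp$. The logarithm in \eqref{eq:match} equals $\gamma\xi_k$ plus a function of $\Phi^\perp$. So \eqref{eq:match} has probability at most $(C_\gamma\delta)^{\#I}$. For $\delta$ small enough,
\[
\P[E_n]=O\bigl(8^{10n}\,2^n\,(C_\gamma\delta)^{n/2}\bigr)\to0 .
\]
Thus almost surely there is no matched triple.
\end{proof}

\begin{lem}\label{lem:match}
Let $x,y\in D$ be typical for $m_D$. Let $F$ and $F'$ be the additive functionals of $m_D$ for two planar Brownian motions from $x$ and $y$, coupled in any way. Suppose that there is $c>0$ such that, whenever $0<c'<c<c''$, almost surely
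\begin{equation}\label{eq:sand}
F'(c'u)\le F(u)\le F'(c''u)\quad\text{for all small }u .
\end{equation}
Then $x$ and $y$ are matched.
\end{lem}

\begin{proof}
For a suitable $\Lambda$, the integers that are $\Lambda$-regular for both points have lower density greater than $1/2$. Take any sequence of them tending to infinity. Put
\[
m^x_k=\frac{m_D(x+r_k\,\cdot)}{Q(x,r_k)},\qquad m^y_k=\frac{m_D(y+r_k\,\cdot)}{Q(y,r_k)},\qquad\kappa_k=\frac{Q(y,r_k)}{Q(x,r_k)} .
\]
By \eqref{eq:reg}, along a subsequence $m_k^x\to m^x$ and $m_k^y\to m^y$ vaguely, and $\kappa_k\to\kappa\in[0,\infty]$. Both limit measures give integral one to $\chi(|\cdot|)$.

Let $G_u(z)=\int_0^u(2\pi s)^{-1}e^{-|z|^2/2s}\,ds$. By Brownian scaling and the Markov property, the variable $F(r_k^2u)/Q(x,r_k)$ has mean $\int G_u\,dm^x_k$ and second moment at most
\[
2\iint G_u(z)\,G_u(z'-z)\,m_k^x(dz)\,m_k^x(dz').
\]
The kernel $G_u$ has a logarithmic singularity and Gaussian decay. So \eqref{eq:reg} shows that these second moments are bounded and that the means converge to $U^x(u):=\int G_u\,dm^x>0$. The same holds for $y$.

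By uniform integrability, the first inequality in \eqref{eq:sand} excludes $\kappa=\infty$. The two inequalities then give $\kappa U^y(c'u)\le U^x(u)\le\kappa U^y(c''u)$. Hence $U^x(u)=\kappa U^y(cu)$ for all $u>0$. Differentiating in $u$, we get
\[
\int e^{-|z|^2/2u}\,m^x(dz)=\kappa\int e^{-|z|^2/2cu}\,m^y(dz)\qquad(u>0).
\]
Put $\lambda=\sqrt c$. By uniqueness of Laplace transforms, $|z|$ has the same distribution under $m^x$ as $|z|/\lambda$ has under $\kappa m^y$. Integrating $\chi$ gives $Q(y,\lambda r_k)/Q(x,r_k)\to1$ along the subsequence. Since the original sequence was arbitrary, $x$ and $y$ are matched.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LBM}]
Fix a realization for which Lemma~\ref{lem:field} holds. Let $\mathcal T$ be the Borel set of points of the torus whose lifts are typical for every $m_D$ with $D$ containing them. It has full Lebesgue measure.

The increments of the lifted coordinates $X^1,X^2$ are martingale functionals, with $\qv{X^i,X^j}=\delta_{ij}A$ and $A=F^{-1}$. Similarly $\qv{Y^i,Y^j}=\delta_{ij}A'$ and $A'=(F')^{-1}$. Since $X\circ F$ is a Brownian motion, $dA$ does not charge the times at which $X\notin\mathcal T$. The same holds for $dA'$ and $Y$.

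Suppose that, under some Markovian coupling, $d\qv{X^i,Y^j}$ charges $\{t:X_t\ne Y_t\}$. Apply Lemma~\ref{lem:clock} with $\Gamma=\{(x,y)\in\mathcal T^2:x\ne y\}$. It gives distinct $x,y\in\mathcal T$ and a coupling from them with $A'_t/A_t\to c\in(0,\infty)$. Inverting the clocks gives \eqref{eq:sand}. Lift $x$ and $y$ to a common $D$. For small $u$, the functionals of $m$ and $m_D$ agree. So $x$ and $y$ are matched by Lemma~\ref{lem:match}, contrary to Lemma~\ref{lem:field}.

Now take any Markovian coupling from distinct points. We have shown that all $\qv{X^i,Y^j}$ vanish up to the first meeting time. Until then, the lifted difference $X-Y$ is a time change of a planar Brownian motion started outside $\Z^2$. Such a motion never hits $\Z^2$, so the particles never meet, and the four coordinates are orthogonal for all time. By Knight's theorem \cite[Chapter V]{RY}, the Brownian motions $X\circ F$ and $Y\circ F'$ are independent. They determine $X$ and $Y$ respectively, so the coupling is the independent one.
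\end{proof}

\end{document}
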